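\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hO}{\widehat{\OO}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multiplicative relations among singular values of modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a product of $n$ values of modular units of level $N$ at CM points is rational. We prove that its factors split into some of bounded discriminant and some groups arising from identities between modular functions. The bound is effective and depends only on $n$ and $N$. We also give a singly exponential bound, whose constant depends on Siegel's theorem. For fundamental discriminants it is $N^{O(n)}$, and exponential growth in $n$ is unavoidable. This solves, for modular units, the problem that Pila and Tsimerman solved for the $j$-function. In particular, their finiteness theorem holds effectively for the classical moduli $k_r$.
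\end{abstract}

\maketitle

\section{Introduction}

A \emph{modular unit of level $N\geq 2$} is a modular function for $\Gamma(N)$, with Fourier coefficients in $\Q(\zeta_N)$, which has no zero or pole in the upper half plane $\h$. Examples are Legendre's function $\lambda$ and suitable powers of the functions of Weber and Siegel. A \emph{CM point} is a quadratic number $\tau\in\h$. Its discriminant and conductor are those of the multiplier ring of $\Z\tau+\Z$. The values of modular units at CM points give the elliptic units, Ramanujan's class invariants, and the classical moduli $k_r=\lambda(\sqrt{-r})^{1/2}$.

For the $j$-function, multiplicative relations of a given length among CM values are governed by the following theorem.

\begin{thm}[Pila--Tsimerman \cite{PT17}]\label{thm:PT}
For each $n$, only finitely many $n$-tuples of distinct non-zero values of $j$ at CM points are multiplicatively dependent and have no dependent proper subtuple.
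\end{thm}

Fowler \cite{Fow} extended this to functions of level one satisfying a condition on their divisor. Aslanyan, Eterovi\'c and Fowler \cite{AEF} treated differences of singular moduli, and Pila and Tsimerman \cite{PT22} treated images of CM points on elliptic curves. These results belong to the circle of the Zilber--Pink conjecture. They are proved by o-minimal point counting and give no bound in terms of $n$. Riffaut \cite{Rif} made Theorem~\ref{thm:PT} effective for $n=2$, and Bilu, Gun and Tron \cite{BGT} did so for $n=3$.

Theorem~\ref{thm:PT} relies on the multiplicative independence of distinct $\mathrm{GL}_2^+(\Q)$-translates of $j$. For modular units this independence fails. For instance, if $\ell$ is an odd prime, then
\[
\lambda(z)\,\lambda\Bigl(\frac{z}{z+1}\Bigr)=1,\qquad
\lambda(\ell z)\prod_{b=0}^{\ell-1}\lambda\Bigl(\frac{z+2b}{\ell}\Bigr)=\lambda(z)^{\ell+1}.
\]
The problem is therefore to show that such identities explain all relations of large discriminant. To our knowledge, this was not known for any non-constant modular unit. We prove it for all of them.

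Let $f_1,\dots,f_n$ be modular units and $\tau_1,\dots,\tau_n$ CM points. Call a non-empty set $J\subset\{1,\dots,n\}$ \emph{generic of degree at most $B$} if there are $j_0\in J$ and integer matrices $g_j$, for $j\in J$, such that
\[
0<\det g_j\leq B,\qquad \tau_j=g_j\tau_{j_0},\qquad \prod_{j\in J}f_j(g_jz)\ \text{is constant}.
\]

\begin{thm}\label{thm:main}
For $n,N\geq2$ there is a number $B=B(n,N)$ with the following property. Let $f_1,\dots,f_n$ be modular units of level $N$, and let $\tau_1,\dots,\tau_n$ be CM points, of discriminants $\Delta_1,\dots,\Delta_n$, such that
\[
\alpha=f_1(\tau_1)\cdots f_n(\tau_n)\in\Q^{\ab}.
\]
Then $\{1,\dots,n\}$ is the disjoint union of a set of indices with $|\Delta_i|\leq B$ and of generic sets of degree at most $B$. More precisely, with an absolute constant $C$:
\begin{enumerate}
\item one may always take $B=\exp\bigl(Cn(n+\log N)\log n\bigr)$;
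\item if every $\Delta_i$ is fundamental, one may take $B=CN^{80n}$;
\item if $\alpha\in\Q(\zeta_N)$, one may take for $B$ an effectively computable function of $n$ and $N$.
\end{enumerate}
\end{thm}

The bounds do not depend on the $f_i$, so relations with arbitrary exponents are covered. For each $B$ there are only finitely many possible $g_j$ modulo $\Gamma(N)$. The constant $C$ is ineffective only through Siegel's class number bound. Part (3) avoids that bound at the cost of a much larger $B$.

For the moduli $k_r$ the generic sets can be disposed of, which gives the exact analogue of Theorem~\ref{thm:PT}.

\begin{cor}\label{cor:kr}
Let $r_1,\dots,r_n$ be distinct positive integers and $m_1,\dots,m_n$ non-zero integers with $k_{r_1}^{m_1}\cdots k_{r_n}^{m_n}\in\Q$. Then $\max r_i$ is effectively bounded in terms of $n$ alone.
\end{cor}

Our last result shows that (2) has the correct shape.

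\begin{thm}\label{thm:sharp}
Let $p$ be prime and $f(z)=(\eta(pz)/\eta(z))^{24}$. For every sufficiently large even $n$ there are CM points $\tau_1,\dots,\tau_n$, of one fundamental discriminant $D$ with $|D|\geq p^{n/4}/24$, such that $f(\tau_1)\cdots f(\tau_n)=p^{-6n}$ and no set of indices is generic of any degree.
\end{thm}

For fixed $N$, we do not know whether $n^2\log n$ can be replaced by $n$ in (1).

The proof begins with Kronecker's limit formula and the non-vanishing of $L(1,\chi)$, the tools with which Ramachandra \cite{Ram} and Robert \cite{Rob} studied the elliptic units of a fixed class field. The special role of the primes up to $O(n)$ is as in Mann's theorem on roots of unity \cite{Mann}.

Section~\ref{sec:back} collects the background. Section~\ref{sec:one}, the main part of the paper, deals with points in a single CM field. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:kr} in Section~\ref{sec:all}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

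\section{Background on singular values}\label{sec:back}

\subsection{Orders and class numbers}\label{sub:orders}
Let $K$ be an imaginary quadratic field of discriminant $D$, and let $\OO_c=\Z+c\OO_K$. We shall use twice that
\begin{equation}\label{eq:norm}
\mathrm N(x)\geq c^2|D|/4\qquad(x\in\OO_c\setminus\Z).
\end{equation}
Put $K_p=K\otimes\Q_p$, $O_p=\OO_K\otimes\Z_p$ and $O_p(k)=\Z_p+p^kO_p$. For a finite set $S$ of primes, put $K_S=\prod_{p\in S}K_p$. A hat denotes $\otimes\,\widehat\Z$. The additive Haar measures $dy$ are normalised by $\vol(O_p)=1$, and $|t|$ is the module of an idele $t\in\hK^\times$. A lattice $\Lambda\subset K$ with multiplier ring $\OO_c$ satisfies $\widehat\Lambda=t\hO_c$ for some idele $t$, and $\Pic(\OO_c)=\hK^\times/K^\times\hO_c^\times$.

Let $\Delta=c^2D$ and $h(\Delta)=\#\Pic(\OO_c)$, and let $\omega$ count prime divisors. By \cite[Theorem~7.24 and Proposition~3.11]{Cox}, we have $h(\Delta)\geq h(D)\varphi(c)/3$ and $\#\Pic(\OO_c)[2]\leq2^{\omega(\Delta)}$. Siegel's theorem \cite{Sie} therefore gives a constant $C_0>0$ with
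\begin{equation}\label{eq:siegel}
h(\Delta)\,8^{-\omega(\Delta)}\geq C_0|\Delta|^{1/3}.
\end{equation}
By Tatuzawa's theorem \cite{Tat}, \eqref{eq:siegel} holds with an effective $C_0$ for all $K$ except at most one field $K_*$. By Goldfeld \cite{Gol} and Gross--Zagier \cite{GZ}, $h(D)\to\infty$ effectively. Hence, with no exception,
\begin{equation}\label{eq:GGZ}
h(\Delta)\,2^{-\omega(c)}\to\infty\quad\text{effectively as }|\Delta|\to\infty.
\end{equation}

\subsection{Siegel functions}\label{sub:siegel}
For $a\in N^{-1}\Z^2\setminus\Z^2$, let $G_a$ be the $12N$-th power of the Siegel function of index $a$. It is a modular unit of level $N$, and the $G_a$ generate a subgroup of finite index in the units of level $N$ modulo constants \cite[Chapter~2]{KL}. In Theorem~\ref{thm:main} we may raise the $f_i$ to a common power and discard constants in $\Q(\zeta_N)$. So \emph{we assume in its proof that each $f_i$ is a product of integral powers of the $G_a$}.

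The value $G_a(z)$ depends only on the lattice $\Lambda=\Z z+\Z$ and the point $P=a_1z+a_2\bmod\Lambda$, up to homothety. We write it as $G(P,\Lambda)$. Let $A(\Lambda)$ be the covolume, $\langle P,\gamma\rangle_\Lambda=\im(P\bar\gamma)/A(\Lambda)$, and $\e(x)=e^{2\pi ix}$. Kronecker's second limit formula \cite[Chapter~20]{Lang} reads
\begin{equation}\label{eq:KLF}
\log|G(P,\Lambda)|=-\frac{6N}{\pi}\lim_{s\to1^+}\sum_{0\neq\gamma\in\Lambda}\e(\langle P,\gamma\rangle_\Lambda)\Bigl(\frac{A(\Lambda)}{\gamma\bar\gamma}\Bigr)^s.
\end{equation}
If $\Lambda\subset K$, then Shimura's reciprocity law \cite[Chapter~11]{Lang} says that $G(P,\Lambda)\in K^{\ab}$, and that the Artin symbol of $t\in\hK^\times$ sends it to $G(t^{-1}P,t^{-1}\Lambda)$. We write $\rho_t$ for the Artin symbol of the conjugate idele $\bar t$.

To a unit $f=\prod G_a^{n_a}$ and a CM point $\tau\in K$ we attach the lattice $\Lambda=\Z\tau+\Z$ and the function
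\[
\psi(\gamma)=-\frac{6N}{\pi}\sum_an_a\,\e(\langle a_1\tau+a_2,\gamma\rangle_\Lambda)
\]
on $\Lambda/N\Lambda$. Let $\Psi$ be the function on $\hK$ equal to $\psi/\vol(\widehat\Lambda)$ on $\widehat\Lambda$ and to zero elsewhere. If $S$ is a finite set containing the primes dividing $N$, define $\Psi^S$ on $K_S$ in the same way, using $\prod_{p\in S}\Lambda_p$. For $x\in K^\times$, let $x_*\Psi$ and $x_*\Psi^S$ be the functions defined likewise from $x\Lambda$ and $\psi(\cdot/x)$. Thus $(x_*\Psi^S)\,dy$ is the image of $\Psi^Sdy$ under multiplication by $x$. The objects attached to $(f_i,\tau_i)$ carry the subscript $i$.

\begin{lem}\label{lem:conj}
For $t\in\hK^\times$,
\[
\log|\rho_tf(\tau)|=A(\OO_K)\lim_{s\to1^+}\sum_{\gamma\in K^\times}\Psi(\gamma/t)\,|\gamma/t|^s.
\]
\end{lem}

\begin{proof}
Put $t'=(|t|\bar t)^{-1}$. Since $|t|\in\Q^\times$ and $|t|t\bar t\in\widehat\Z^\times$, we have $t'\Lambda=t\Lambda$ and $\rho_tG(P,\Lambda)=G(t'P,t\Lambda)$. Also
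\[
A(t\Lambda)=\frac{A(\OO_K)}{|t|\,\vol(\widehat\Lambda)},\qquad
\langle t'P,\gamma\rangle_{t\Lambda}\equiv\langle P,\gamma/t\rangle_\Lambda\bmod\widehat\Z.
\]
Now apply \eqref{eq:KLF}, noting that the module of $\gamma$ is $1/\gamma\bar\gamma$.
\end{proof}

For a locally constant, compactly supported function $\Phi$ on $K_S$, define
\[
F[\Phi](y)=\sum_{r\in\Z[1/S]^\times}\Phi(ry)\,r^{-2}\qquad(y\in K_S^\times).
\]
In the non-zero terms the valuations of $r$ are bounded below, so the series converges absolutely and locally uniformly.

\begin{lem}\label{lem:crit}
Let $\tau$ and $\tau_j$, for $j\in J$, be CM points in $K$. Let $x_j\in K^\times$, and define $g_j\in\mathrm{GL}_2^+(\Q)$ by $g_j\binom{\tau}{1}=x_j\binom{\tau_j}{1}$. Suppose that the lattices $x_j\Lambda_j$ agree at every $p\notin S$, and that $F[\sum_jx_{j*}\Psi^S_j]=0$. Then $\prod_jf_j(g_jz)$ is constant.
\end{lem}

\begin{proof}
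The order of $G_a$ in $q=\e(z)$ is $6NB_2(\{a_1\})$, where $B_2$ is the Bernoulli polynomial, and $2\pi^2B_2(\{x\})=\sum_{m\neq0}\e(mx)m^{-2}$. Let $\gamma=u\tau+v\in K^\times$, with $u,v\in\Q$. Apply these formulas in a basis of each $x_j\Lambda_j$ whose second vector lies on $\Q\gamma$. They show that the order of $\prod_jf_j(g_jz)$ at the cusp $-v/u$ is a non-zero multiple of
\[
\sum_j\sum_{r\in\Q^\times}(x_{j*}\Psi_j)(r\gamma)\,r^{-2}.
\]
Scale $\gamma$ so that it is primitive in the common lattice at every $p\notin S$. The double sum is then proportional to $\sum_mm^{-2}F[\sum_jx_{j*}\Psi_j^S](m\gamma)$, where $m$ runs over the positive integers prime to $S$, and so it vanishes. A modular function with no zeros or poles, even at the cusps, is constant.
\end{proof}

\subsection{Distinct CM fields}
Let $T_K=\{(t/\bar t)^2:t\in\hK^\times\}$. Its image in $\Pic(\OO_c)$ is the group of fourth powers. The next lemma is a version, modulo roots of unity, of the principle that class fields of different imaginary quadratic fields have little in common; compare \cite{Kuh}.

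\begin{lem}\label{lem:fields}
Let $0\neq\alpha_K\in K^{\ab}$ for finitely many distinct imaginary quadratic fields $K$, and suppose that $\prod_K\alpha_K\in\Q^{\ab}$. Then $\rho_w\alpha_K/\alpha_K$ is a root of unity for each $K$ and each $w\in T_K$.
\end{lem}

\begin{proof}
Fix $K$ and $w=(t/\bar t)^2$, and lift $\rho_t$ to $\sigma\in\mathrm{Gal}(\overline\Q/K)$. For an imaginary quadratic field $K'\neq K$, choose $\iota\in\mathrm{Gal}(\overline\Q/K')$ acting non-trivially on $K$. The commutator $\sigma^2\iota\sigma^{-2}\iota^{-1}$ acts as $\rho_w$ on $K^{\ab}$. It acts trivially on $(K')^{\ab}\supset\Q^{\ab}$, because $\sigma^2$ and $\iota$ fix $K'$.

Let $\chi$ be a character of $\mathrm{Gal}(\overline\Q/K)$ with $\chi(\rho_w)\neq1$. By the above, the projector onto the $\chi$-part of $\overline\Q^\times\otimes\C$ kills the full product and every $\alpha_{K'}$ with $K'\neq K$. So it kills $\alpha_K$. Since $\alpha_K\otimes1$ is the sum of its $\chi$-parts over all characters $\chi$, it is fixed by $\rho_w$.
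\end{proof}

\section{A bound in a single CM field}\label{sec:one}

Consider at most $n$ pairs $(f_i,\tau_i)$ with all $\tau_i$ in one field $K$, and put $\alpha=\prod f_i(\tau_i)$. Let $c_i$ be the conductor of $\tau_i$. Let $S$ be a finite set containing the primes that divide $N$, and also the primes $p\leq4n$ that divide some $c_i$. Set
\[
R=N\prod_{p\in S}p\ \geq4,\qquad \nu_p=v_p(R),\qquad l=\lfloor\log_2n\rfloor+1,\qquad E=R^{3ln}.
\]
If all $c_i=1$, we may take $E=1$ instead.

\begin{prop}\label{prop:one}
Let $X\geq R^{40n}$, and let $T$ be a subgroup of $\hK^\times$ such that:
\begin{enumerate}
\item[(a)] $|\rho_{wt}\alpha|=|\rho_t\alpha|$ for all $w\in T$ and $t\in\hK^\times$;
\item[(b)] whenever $c^2|D|>X$, the image of $T$ in $\Pic(\OO_c)$ has more than $2^{\omega(c)}nR^2$ elements.
\end{enumerate}
If some $|\Delta_i|>E^2X$, then there is a generic set of degree at most $(ER^n)^4$.
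\end{prop}

The proof fills this section. We turn (a) into the invariance of a measure, shrink the support of that measure until invariance forces it to vanish, and then lift the vanishing from $\hK^\times/K^\times$ to $\hK^\times/\Q^\times$, where Lemma~\ref{lem:crit} applies.

\subsection{An invariant measure}
Choose a finite set $S'\supset S$ outside which every $\Lambda_{i,p}$ equals $O_p$. Write $\widehat\Lambda_i=t_i\hO_{c_i}$. The complement of $K_{S'}^\times$ in $K_{S'}$ has measure zero. So we may define a finite complex measure $\mu_i$ on $\hK^\times$ as the product of $\Psi_i^{S'}dy$ and the Haar probability measure on $\prod_{p\notin S'}O_p^\times$. At $p\in S'\setminus S$, it has as a direct factor the additive Haar probability measure on $\Lambda_{i,p}$.

\begin{lem}\label{lem:inv}
The image of $\mu=\sum\mu_i$ in $\hK^\times/K^\times$ is $T$-invariant.
\end{lem}

\begin{proof}
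The group $\hK^\times/K^\times$ is profinite. It suffices to show that $\int\bar\chi\,d\mu=0$ for each of its characters $\chi$ that is non-trivial on $T$. This is clear if $\chi$ ramifies outside $S'$.

Otherwise, integrate $\log|\rho_t\alpha|$ against $\chi(t)$. By (a), the result is zero. The sums in Lemma~\ref{lem:conj} factor through a finite quotient of $\hK^\times/K^\times$ independent of $s$, so we may take the limit outside the integral. Unfolding gives
\[
\lim_{s\to1^+}L^{S'}(s,\bar\chi)\int_{K_{S'}^\times}\sum_i\Psi_i^{S'}(y)\,\bar\chi(y)\,|y|^{s-1}dy=0,
\]
where $L^{S'}$ is the Hecke $L$-function without its factors above $S'$. The integral is continuous at $s=1$, and $L^{S'}(1,\bar\chi)\neq0$. The claim follows.
\end{proof}

\subsection{The largest conductor}
We first round the conductors down at the primes of $S$. For $p\in S$, let $V_p$ consist of $0$ and the numbers $v_p(c_i)$. Call a positive $b\in V_p$ a \emph{break} if $V_p$ does not meet $[b-3\nu_pl,b)$. Define $c_i^*$ as follows.
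\begin{itemize}
\item For $p\in S$, put $v_p(c_i^*)=b-3\nu_pl>0$, where $b$ is the largest break not exceeding $v_p(c_i)$. If there is no such break, put $v_p(c_i^*)=0$.
\item For $p\notin S$, put $v_p(c_i^*)=v_p(c_i)$.
\end{itemize}
Since $\#V_p\leq n+1$, the quotient $c_i/c_i^*$ is an integer dividing $E$. Put
\[
c=\max_ic_i^*,\qquad k_p=v_p(c),\qquad I=\{i:c_i^*=c\},\qquad\Delta=c^2D.
\]
Our hypothesis gives $|\Delta|>X$. By the definition of a break,
\begin{align}
i\notin I&\ \Longrightarrow\ v_p(c_i)<k_p\ \text{ for some }p\mid c,\label{eq:low}\\
i\in I&\ \Longrightarrow\ v_p(c_i)\geq k_p+3\nu_pl\ \text{ for all }p\in S\text{ with }p\mid c.\label{eq:high}
\end{align}

Write $\delta_t$ for translation of measures by $t$. We attach an operator $Q_p$ to each $p\in S'$, and describe its effect on the $p$-coordinate of $\mu_i$ for $i\in I$. In doing so we write $e=v_p(c_i)$ and translate so that $t_{i,p}=1$.

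\smallskip
\emph{The case $p\nmid c$.} Put $Q_p=\prod_{v\mid p}(1-\delta_{\pi_v}/\mathrm Nv)$, where $\pi_v$ is a uniformiser at the place $v$. By the geometric series, $Q_p$ is invertible on finite measures on $\hK^\times/\Q^\times$. On densities, its factor at $v$ is $\Phi(y)\mapsto\Phi(y)-\Phi(y/\pi_v)$. So if $p\notin S$, then $Q_p$ restricts Haar measure on $O_p$ to $O_p^\times$.

If $p\in S$, then $Q_p\mu_i$ is supported where $y_p\in\Q_p^\times W_p$, with
\[
W_p=\{y\in K_p^\times:\ y\in O_p,\ R/y\in O_p\}.
\]
Indeed, the part of $\mu_i$ outside $p^eO_p$ lies on $\Q_p^\times O_p^\times$, and $Q_p$ moves it only by divisors of $p$. The part on $p^eO_p$ has density periodic under $Np^eO_p$. Its image under $Q_p$ is therefore supported where $v(p^e)\leq v(y)\leq v(Np^e)$ for each $v\mid p$.

\smallskip
\emph{The case $p\mid c$, $p\in S$.} Put $U_p=1+Np^{k_p}O_p$, and let $Q_p$ be the identity minus the average over $U_p$. The density of $\mu_i$ is $U_p$-invariant on $p^{e-k_p}O_p$. The rest of $O_p(e)$ lies in the $U_p$-stable set $\Q_p^\times O_p(k_p)^\times$. So $Q_p\mu_i$ is supported where $y_p\in\Q_p^\times O_p(k_p)^\times$.

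\smallskip
\emph{The case $p\mid c$, $p\notin S$.} Call these primes \emph{large}; they exceed $4n$. Put $U_p=O_p(k_p-1)^\times$ and $Q_p=1-\delta_{u_p}$, with $u_p\in U_p$ arbitrary. Here $e=k_p$, and the set $pO_p(k_p-1)$ of non-units of $O_p(k_p)$ is $U_p$-stable. So $Q_p\mu_i$ is unchanged if $\mu_i$ is first restricted to $O_p(k_p)^\times$.

\smallskip
If $i\notin I$ and $p$ is as in \eqref{eq:low}, then $U_p$ fixes $\mu_i$, and so $Q_p\mu_i=0$.

For $i\in I$, let $\mu_i'$ be the product of $\bigl(\prod_{p\in S}Q_p\bigr)(\Psi_i^Sdy)$ and the invariant probability measure on $\prod_{p\notin S}t_{i,p}O_p(k_p)^\times$. Since $\widehat\Q^\times=\Q^\times\widehat\Z^\times$, it is supported on
\[
Y_i=\Q^\times\,t_i\,W\,\hO_c^\times,\qquad W=\prod_{p\in S,\ p\nmid c}W_p.
\]
We have shown that $\bigl(\prod_{p\in S'}Q_p\bigr)\mu$ is a positive multiple of $\prod_{p\text{ large}}(1-\delta_{u_p})\sum_{i\in I}\mu_i'$. Let $\bar\mu$ be the image of $\sum_{i\in I}\mu_i'$ in $\hK^\times/K^\times$. Then Lemma~\ref{lem:inv} gives
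\begin{equation}\label{eq:diff}
(1-\delta_w)\prod_{p\text{ large}}(1-\delta_{u_p})\,\bar\mu=0\qquad(w\in T,\ u_p\in U_p).
\end{equation}

\subsection{Vanishing of the measure}

\begin{lem}\label{lem:zero}
We have $\bar\mu=0$.
\end{lem}

\begin{proof}
Let $\Omega$ be the image of $\bigcup_{i\in I}Y_i$ in $\Pic(\OO_c)$. The ideal $R\OO_K$ has at most $R^2$ divisors, so $\#\Omega\leq nR^2$. Fix $\xi\in\Omega$. We show that $\bar\mu$ vanishes on the fibre over $\xi$.

Let $H=\prod_{p\text{ large}}H_p$, where $H_p=U_p/O_p(k_p)^\times$ has at least $p-1$ elements. The kernel of $H\to\Pic(\OO_c)$ comes from $\OO_K^\times/\{\pm1\}$, and so has order at most $3$. Call $s\in H\setminus\{1\}$ \emph{bad} if $s\xi\in\Omega$. There are at most $3nR^2$ bad elements. Let $d(s)$ be the product of the primes $p$ with $s_p\neq1$.

Suppose that $s\neq s'$, and that $s\xi$ and $s'\xi$ lie in the image of the same $Y_i$. Then some $x\in K^\times$ lies in $(s/s')WW^{-1}\hO_c^\times$, and $x\notin\Q$ because $s\neq s'$. The number $Rx$ has norm at most $R^4$ and lies in the order of conductor $c/\mathrm{lcm}(d(s),d(s'))$. By \eqref{eq:norm},
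\[
d(s)\,d(s')\geq M^2,\qquad\text{where }M=\bigl(|\Delta|^{1/2}/2R^2\bigr)^{1/2}.
\]
Hence at most $n$ bad elements have $d(s)<M$. Note that $M>36n^2R^4$, since $|\Delta|>R^{40n}$.

Choose $u_p\in H_p\setminus\{1\}$ independently and uniformly at random. A given $s\neq1$ is a subproduct of the $u_p$ with probability at most
\[
\prod_{p\mid d(s)}\frac1{p-2}\leq\min\Bigl\{\frac1{4n-1},\ d(s)^{-1/2}\Bigr\}.
\]
As $n/(4n-1)+3nR^2M^{-1/2}<1$, some choice has no bad subproduct. By (b), we can then choose $w\in T$ with $wu\xi\notin\Omega$ for every subproduct $u$, including the empty one. Apply \eqref{eq:diff} to the inverses of these elements, expand, and restrict to the fibre over $\xi$. Every term vanishes there except $\bar\mu$ itself, so $\bar\mu$ does too.
\end{proof}

\subsection{Lifting the relation}\label{sub:lift}
Choose a non-empty $J\subset I$, as large as possible, together with $x_j\in K^\times$ for $j\in J$, such that the sets $x_jY_j$ have a connected intersection graph. We may assume that $x_{j_0}=1$ for some $j_0\in J$. Let $Y=\bigcup_{j\in J}x_jY_j$. By maximality, $K^\times Y$ does not meet $Y_i$ for $i\in I\setminus J$. By connectedness,
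\begin{equation}\label{eq:diam}
YY^{-1}\subset\Q^\times(WW^{-1})^n\hO_c^\times.
\end{equation}

Let $x\in K^\times\cap YY^{-1}$. After scaling $x$ by a rational number, $R^nx$ lies in $\OO_c$ and has norm at most $R^{4n}<|\Delta|/4$. So $x\in\Q$ by \eqref{eq:norm}. Thus $Y/\Q^\times$ injects into $\hK^\times/K^\times$. Lemma~\ref{lem:zero} now shows that $\sum_{j\in J}\delta_{x_j}\mu_j'$ has image zero in $\hK^\times/\Q^\times$.

Put $t=t_{j_0}$. By \eqref{eq:diam}, we may scale the $x_j$ by rational numbers so that
\begin{equation}\label{eq:pos}
x_jt_j\in t\,(WW^{-1})^n\hO_c^\times\qquad(j\in J).
\end{equation}
The lattices $x_j\Lambda_j$ then agree at every $p\notin S$, and the measures $\delta_{x_j}\mu'_j$ have the same factor outside $S$. Cancel the invertible operators $Q_p$ with $p\in S$, $p\nmid c$. The $S$-part of the remaining measure is $\Phi\,dy$, where
\[
\Phi=\Bigl(\prod_{p\in S,\ p\mid c}Q_p\Bigr)\sum_{j\in J}x_{j*}\Psi_j^S.
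\]
Elements of $\Z[1/S]^\times$ preserve the common factor outside $S$, and other rational numbers move it to a disjoint set. So the density of the image in $\hK^\times/\Q^\times$ is a positive multiple of $|y|F[\Phi](y)$. By continuity,
\begin{equation}\label{eq:Fzero}
F[\Phi]=0.
\end{equation}

\subsection{Removing the remaining operators}

\begin{lem}\label{lem:sep}
Let $p\in S$ divide $c$, and let $J_1\subset J$ be non-empty. For $j\in J_1$, let $\Phi_j$ be a locally constant, compactly supported function on $K_S$ which, in the $p$-coordinate, is supported on $L_j=x_j\Lambda_{j,p}$ and periodic under $NL_j$. If $F[\sum_{j\in J_1}\Phi_j]$ is $U_p$-invariant, then $F[\sum_{j\in J_2}\Phi_j]=0$ for some non-empty $J_2\subset J_1$.
\end{lem}

\begin{proof}
Write $v=v_p$, $k=k_p$, $\nu=\nu_p=v(N)+1$, $e_j=v(c_j)$ and $O_p=\Z_p+\Z_p\theta$. After a translation, we may assume that $t_p=1$. By \eqref{eq:pos} and \eqref{eq:high},
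\[
L_j=\Z_p(1+z_j\theta)+\Z_pp^{e_j}\theta,\qquad z_j\in p^k\Z_p,\qquad e_j\geq k+3\nu l.
\]

We first choose $J_2$. Start with $b=k+\nu$ and a coset of $p^b\Z_p$ containing some $z_j$. If the $z_j$ in this coset are not all congruent modulo $p^{b+2\nu}$, pass to the least populated non-empty subcoset modulo $p^{b+2\nu}$, and increase $b$ by $2\nu$. Each step at least halves the number of indices, so there are at most $l-1$ steps. At the end, let $J_2$ be the set of indices in the final coset, and let $z_0$ be one of the corresponding $z_j$. Then $b+2\nu\leq e_j$ for all $j$, and
\[
v(z_j-z_0)\geq b+2\nu\quad(j\in J_2),\qquad v(z_j-z_0)\leq b-1\quad(j\in J_1\setminus J_2).
\]

Fix the coordinates away from $p$, and write the $p$-coordinate as $y=y_1+y_2\theta$. If $v(y_2-y_1z_j)\leq v(y_1)+e_j-\nu$, then
\begin{equation}\label{eq:tail}
\Phi_j(y)=\Phi_j\bigl((y_2-y_1z_j)\theta\bigr).
\end{equation}
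Indeed, either both arguments lie outside $L_j$, or $v(y_1)\geq\nu$ and they differ by an element of $NL_j$. The right side is unchanged when $y_2-y_1z_j$ is multiplied by an element of $1+p^\nu\Z_p$. These statements are invariant under scaling by rational numbers, so they pass to $F[\Phi_j]$.

Put $\zeta=y_2-y_1z_0$ and $m=v(\zeta)-v(y_1)\in\Z\cup\{\pm\infty\}$, and write $F_2=F[\sum_{j\in J_2}\Phi_j]$.

Suppose that $m\leq b+\nu$. For $j\in J_2$ we have $y_2-y_1z_j\in\zeta(1+p^\nu\Z_p)$, and \eqref{eq:tail} applies. So $F_2(y)=P_1(\zeta)$ depends only on $\zeta$. From the defining series, $P_1(\zeta)\to0$ as $v(\zeta)\to-\infty$.

Suppose that $m\geq b+\nu-1$. For $j\in J_1\setminus J_2$ we have $y_2-y_1z_j\in y_1(z_0-z_j)(1+p^\nu\Z_p)$, and \eqref{eq:tail} shows that $F[\Phi_j](y)$ depends only on $y_1$. So does $F[\sum_{j\in J_1}\Phi_j](y)$, because $y\in y_1(1+z_0\theta)U_p$. Hence $F_2(y)=P_2(y_1)$ depends only on $y_1$.

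Thus $P_1(\zeta)=P_2(y_1)$ whenever $v(\zeta)-v(y_1)$ is $b+\nu-1$ or $b+\nu$. This forces $P_1$ to be constant on $\Q_p^\times$, and therefore zero. Then $P_2=0$ also. The two ranges cover all $y$, so $F_2=0$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:one}. Take one of the operators $Q_p$ occurring in \eqref{eq:Fzero}, and let $\Phi_j$ be the image of $x_{j*}\Psi_j^S$ under the others. Then \eqref{eq:Fzero} says that $F[\sum\Phi_j]$ is $U_p$-invariant. Lemma~\ref{lem:sep} removes $Q_p$, at the cost of shrinking the index set. Repeating this, we reach a non-empty $J'\subset J$ with $F[\sum_{j\in J'}x_{j*}\Psi_j^S]=0$. By Lemma~\ref{lem:crit}, $J'$ is generic.

It remains to bound the degree. Fix $j_1\in J'$ and let $j\in J'$. Scaling the $x_j$ by rational numbers does not alter the maps $z\mapsto g_jz$. So by \eqref{eq:diam} we may assume that $x_jt_j\in x_{j_1}t_{j_1}(WW^{-1})^n\hO_c^\times$. Since $E\OO_c\subset\OO_{c_i}\subset\OO_c$ for $i\in I$, we obtain
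\[
(ER^n)^2x_{j_1}\Lambda_{j_1}\subset ER^nx_j\Lambda_j\subset x_{j_1}\Lambda_{j_1}.
\]
Hence the map carrying $\tau_{j_1}$ to $\tau_j$ is given by an integer matrix of determinant at most $(ER^n)^4$. \qed

\section{Combining the CM fields}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ consist of the primes dividing $N$ and the primes up to $4n$, so that $R\leq N^24^{4n}$. For part (2), use only the primes dividing $N$, so that $R\leq N^2$ and $E=1$. Put
\[
X=\max\{R^{40n},\,(nR^2/C_0)^3\},\qquad B_1=E^2X,\qquad B_2=(ER^n)^4.
\]
If $J$ is generic of degree at most $B_2$, then the functions $f_j(g_jz)$ have Fourier coefficients in $L_0=\Q(\zeta_{N\cdot B_2!})$. So $\prod_{j\in J}f_j(\tau_j)\in L_0^\times$, and removing $J$ preserves the hypothesis $\alpha\in\Q^{\ab}$.

Suppose that some $|\Delta_i|>B_1$. Let $K=\Q(\tau_i)$, and let $\alpha_K$ be the product of the factors whose points lie in $K$. By Lemma~\ref{lem:fields}, $\alpha_K$ satisfies condition (a) of Proposition~\ref{prop:one} with $T=T_K$. The image of $T_K$ in $\Pic(\OO_c)$ has at least $h(\Delta)4^{-\omega(\Delta)}$ elements, so (b) follows from \eqref{eq:siegel}. We obtain a generic set of degree at most $B_2$, and remove it. Iterating proves the theorem with $B=\max\{B_1,B_2\}$, which gives (1) and (2).

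For (3), use Tatuzawa's effective value of $C_0$, as in \cite{BK}, and carry out the same removals for the fields $K\neq K_*$ only. Afterwards every remaining point outside $K_*$ has $|\Delta_i|\leq B_1$, and $B_1$ is now effective. Let $L$ be generated over $L_0$ by the values $f_i(\tau_i)$ at these points. By the reciprocity law, each value has degree at most $2N^2h(\Delta_i)$. So $[L:\Q]$ is effectively bounded.

The product of the factors belonging to $K_*$ lies in $L$, and it stays in $L$ when further generic sets of degree at most $B_2$ are removed. Let $T$ be the group of ideles $t$ of $K_*$ for which $\rho_t$ fixes $L\cap K_*^{\ab}$. Then (a) holds. Since $T$ has index at most $[L:\Q]$, \eqref{eq:GGZ} gives an effective $X_*\geq R^{40n}$ for which (b) holds. Applying Proposition~\ref{prop:one} repeatedly to $K_*$ proves (3), with $B=\max\{B_1,B_2,E^2X_*\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kr}]
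Apply Theorem~\ref{thm:main}(3) with $N=2$, $f_i=\lambda^{m_i}$ and $\tau_i=\sqrt{-r_i}$; its proof applies equally to fewer than $n$ factors, which covers $n=1$. Since $|\Delta_i|=4r_i$, it suffices to bound $r_j$ for $j$ in a generic set $J$. Put $r=r_{j_0}$, and let $(u_j,v_j)$ be the bottom row of $g_j$. Then
\begin{equation}\label{eq:im}
\sqrt{r_j}=\frac{\sqrt r\,\det g_j}{u_j^2r+v_j^2}.
\end{equation}

Suppose that every $u_j$ is zero. Comparing real parts gives $g_jz=a_jz$, with distinct $a_j>0$. But $\lambda(z)=16e^{\pi iz}(1-8e^{\pi iz}+\cdots)$, and in $\prod\lambda(a_jz)^{m_j}$ the second term coming from the least $a_j$ cannot cancel. So this product is not constant, a contradiction.

Hence some $u_j\neq0$, and \eqref{eq:im} gives $r\leq B^2$. Using \eqref{eq:im} again, $r_j\leq B^4$ for all $j\in J$.
\end{proof}

\section{Relations of exponentially large discriminant}\label{sec:sharp}

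\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $n=2m$. There are at least $p^{m/2}/2$ integers $x$ prime to $p$ with $0<x<2p^{m/2}$. For each of them, $\varpi=(x+\sqrt{x^2-4p^m})/2$ has norm $p^m$ and trace prime to $p$. So $p=\mathfrak p\bar{\mathfrak p}$ splits in $\Q(\varpi)$, and $(\varpi)=\mathfrak p^m$. A given field contains at most $12$ such numbers. Hence one of these fields $K$ has $|D|\geq p^{m/2}/24$. For large $m$ we have $h(D)>m$ by \eqref{eq:siegel}, so there is an ideal $\mathfrak b$ whose class is not a power of that of $\mathfrak p$.

Let $\mathcal D$ be the discriminant form, viewed as a function of lattices of weight $12$. For a fractional ideal $\mathfrak a$ and $\mathfrak q\in\{\mathfrak p,\bar{\mathfrak p}\}$, the pair $\mathfrak a\supset\mathfrak{qa}$ is homothetic to $\Z\tau+\Z\supset\Z p\tau+\Z$ for some $\tau$ of discriminant $D$. Then $f(\tau)=\mathcal D(\mathfrak{qa})/\mathcal D(\mathfrak a)$. Take the $2m$ points attached to
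\[
(\mathfrak a,\mathfrak q)=(\mathfrak p^k,\mathfrak p)\quad\text{and}\quad(\mathfrak a,\mathfrak q)=(\mathfrak b\bar{\mathfrak p}^k,\bar{\mathfrak p}),\qquad0\leq k<m.
\]
The product of the values telescopes to $\varpi^{-12}\bar\varpi^{-12}=p^{-6n}$.

Suppose that $J$ is generic. Let $\mathcal I$ be the group of fractional ideals modulo $\Q^\times$. It is a direct sum of one copy of $\Z$ for each split prime and one copy of $\Z/2\Z$ for each ramified prime. For $a\in\mathcal I$, let $\kappa(a)$ be the reciprocal of the norm of the primitive integral ideal representing $a$.

As in Lemma~\ref{lem:crit}, the matrices $g_j$ determine ideals $\mathfrak a_j$ in the classes chosen above. If $\gamma_{\mathfrak a}$ generates $\mathfrak a\cap\Q\gamma$, then $\mathrm N(\mathfrak a)/\mathrm N(\gamma_{\mathfrak a})=\kappa(\gamma/\mathfrak a)$. So the vanishing of the order of $\prod f(g_jz)$ at every cusp says that
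\begin{equation}\label{eq:kappa}
\sum_{j\in J}\bigl(\kappa(\gamma/\mathfrak q_j\mathfrak a_j)-\kappa(\gamma/\mathfrak a_j)\bigr)=0\qquad(\gamma\in K^\times).
\end{equation}
The components of $\gamma$ at the finitely many primes occurring in the $\mathfrak a_j$ and $\mathfrak q_j$ can be prescribed, and the other primes contribute a common factor. So \eqref{eq:kappa} holds for all $\gamma\in\mathcal I$.

The factor of $\kappa$ at a prime $\ell$ is $k\mapsto\ell^{-|k|}$ on $\Z$, or $(1,\ell^{-1})$ on $\Z/2\Z$. Both have strictly positive Fourier transform. Distinct translates of $\kappa$ are therefore linearly independent, and so $\sum_j([\mathfrak q_j\mathfrak a_j]-[\mathfrak a_j])=0$ in $\Z[\mathcal I]$.

It follows that the arrows $\mathfrak a_j\to\mathfrak q_j\mathfrak a_j$ contain a directed cycle in $\mathcal I$. As $\mathfrak p$ and $\bar{\mathfrak p}$ have infinite order in $\mathcal I$, the cycle uses arrows of both kinds, and two arrows of different kinds share a vertex. The ideal class of that vertex lies both in $\langle\mathfrak p\rangle$ and in $\mathfrak b\langle\mathfrak p\rangle$. This contradicts the choice of $\mathfrak b$.
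\end{proof}

\end{document}
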